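\documentclass[12pt,reqno]{amsart}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\ip}[2]{\langle #1 , #2 \rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rank}{\operatorname{rank}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\title{Wronskians and CR maps of spheres and hyperquadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of Lebl's classification of real-analytic
CR maps from the sphere in $\C^2$ to the hyperquadric $Q(2,1)$ in $\C^3$.
It uses neither the classification of planar maps nor machine computation,
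and it yields the real-analytic case of Faran's theorem at the same time.
We also prove, by linear algebra alone, Lebl's normal form for degree-two
maps of spheres in all dimensions.
\end{abstract}

\maketitle

\section{Introduction} \label{section:intro}

The aim of this paper is to give simple proofs of the two classification
theorems of Lebl~\cite{Lebl:normal}.  Our main tool is the Wronskian of a map
along a complex line.  One identity for this Wronskian shows that a
nondegenerate CR map from $S^3$ to a hyperquadric in $\C^3$ has degree two or
three, and the same identity determines the maps of degree three.

Write
\begin{equation}
Q(a,b) = \Bigl\{ z \in \C^{a+b} :
\sum_{j \leq a} \abs{z_j}^2 - \sum_{j > a} \abs{z_j}^2 = 1 \Bigr\},
\end{equation}
so that $Q(n,0) = S^{2n-1}$.  An automorphism of $Q(a,b)$ is a projective
transformation preserving its closure.  Maps $f$ and $g$ are
\emph{Q-equivalent} if $f \circ \chi = \tau \circ g$ for automorphisms $\chi$
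of the source and $\tau$ of the target.  For spheres one says
\emph{spherically equivalent}, and zero components may be appended to make
the target dimensions agree.

The starting point of the subject is the following result.  Faran proved it
for $C^3$ maps; we recover only the real-analytic case.

\begin{thm}[Faran~\cite{Faran}] \label{thm:faran}
A nonconstant real-analytic CR map from a connected open subset of $Q(2,0)$
to $Q(3,0)$ is Q-equivalent to exactly one of
\begin{equation*}
(z,w,0), \qquad (z,zw,w^2), \qquad (z^2,\sqrt{2}\,zw,w^2), \qquad
(z^3,\sqrt{3}\,zw,w^3).
\end{equation*}
\end{thm}

Our main concern is its counterpart for the indefinite target.

\begin{thm}[Lebl~\cite{Lebl:normal}] \label{thm:main}
A nonconstant real-analytic CR map from a connected open set
$U \subset Q(2,0)$ to $Q(2,1)$ is Q-equivalent to a map from exactly one of
the following seven items:
\begin{enumerate}[(i)]
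\item $(z,w,0)$,
\item $(z^2,\sqrt{2}\,w,w^2)$,
\item $(1/z,\, w^2/z^2,\, w/z^2)$,
\item $\dfrac{\bigl(z^2+\sqrt{3}\,zw+w^2-z,\ w^2+z-\sqrt{3}\,w-1,\
z^2-\sqrt{3}\,zw+w^2-z\bigr)}{w^2+z+\sqrt{3}\,w-1}$,
\item $\dfrac{\bigl(\sqrt[4]{2}(zw-iz),\ w^2-\sqrt{2}\,iw+1,\
\sqrt[4]{2}(zw+iz)\bigr)}{w^2+\sqrt{2}\,iw+1}$,
\item $\dfrac{\bigl(2w^3,\ z^3+3z,\ \sqrt{3}\,(wz^2-w)\bigr)}{3z^2+1}$,
\item $(1,g,g)$, where $g$ is a CR function.
\end{enumerate}
\end{thm}

We know of two earlier proofs.  The one in \cite{Lebl:normal} rests on
Faran's classification of all maps $\bP^2 \to \bP^3$ taking lines into planes,
obtained in \cite{Faran} by moving frames, and on the canonical forms of
Hermitian pairs \cite{HS}.  Reiter~\cite{Reiter} proved both theorems by
normalizing jets, with part of the computation done in \emph{Mathematica}.
Ji~\cite{Ji} gave another proof of Faran's theorem.  None of these results is
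used here.

The second theorem of \cite{Lebl:normal} extends work of Ji and
Zhang~\cite{JZ} on the case $n=2$.

\begin{thm}[Lebl~\cite{Lebl:normal}] \label{thm:deg2}
For $n \geq 2$, each rational CR map $S^{2n-1} \to S^{2N-1}$ of degree two is
spherically equivalent to exactly one of the monomial maps with components
\begin{equation} \label{eq:monomial}
\sqrt{t_j}\, z_j, \quad \sqrt{1-t_j}\, z_j^2 \quad (1 \leq j \leq n), \qquad
\sqrt{2-t_j-t_k}\, z_j z_k \quad (1 \leq j<k \leq n),
\end{equation}
where $0 \leq t_1 \leq \cdots \leq t_n \leq 1$ and $t_1 < 1$.
\end{thm}

The original proof runs through the canonical pairs of \cite{HS}.  A later
reduction to polynomial maps \cite{Lebl:exh} uses an exhaustion function, the
Hopf lemma, and the boundary regularity theorem of Cima and Suffridge.  We
show instead that a certain self-adjoint matrix has no null eigenvector.

Several ideas below are borrowed.  The self-duality of a CR map under
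polarization is due to Faran~\cite{Faran}; see also the orthogonal maps of Gao
and Ng~\cite{GN}.  Encoding a map by its Hermitian form, and a quadratic map
by the quotient matrix, is the method of \cite{Lebl:normal}.
Timorin~\cite{Timorin} derived rationality and the degree bound for
nondegenerate planar maps from the fact that their Wronskian is cubic in the
direction, and treated a vanishing Wronskian by the theorem of M\"obius.
Section~\ref{section:planar} is a direct version of his argument.  The system
$x_1^3,x_2^3,x_3^3,x_1x_2x_3$ of \S\ref{section:deg3} is Togliatti's, and its
characterization among systems without base points is known in connection with
the weak Lefschetz property; see \cite{BK,MMO}.  Lemma~\ref{lemma:binary} is
classical apolarity.  The main simplification, which we have not found
elsewhere, is to recover a cubic map from the scalar factor $\mu$ of its
Wronskian, by showing that the curve $\mu=0$ is a triangle.

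From CR geometry we need only that real-analytic CR maps extend
holomorphically and that real-analytic identities can be polarized
\cite{BER}.  From linear algebra we need the Jordan form and Witt's theorem:
an isometry between two subspaces of a nondegenerate Hermitian space extends
to the whole space.

\section{Hermitian forms} \label{section:forms}

We use homogeneous coordinates, with the homogenizing variable last.  The
source sphere is the null cone of
\begin{equation}
\ip{x}{y} = x_1\bar y_1 + \cdots + x_n \bar y_n - x_{n+1}\bar y_{n+1},
\end{equation}
and $[\cdot,\cdot]$ is the analogous form of the target.  When $n=2$ we also
write $x = (z,w,t)$.  Automorphisms are given by matrices that multiply the
form by a nonzero real constant.  On the source, as $n \geq 2$, we may take
them in the isometry group $U(n,1)$.

A rational CR map of degree $d$ is represented by a homogeneous polynomial
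map $F$ of degree $d$ whose components have no common factor.  We call such an
$F$ \emph{reduced}; it is unique up to a scalar.  Let $E_F$ be the span of the
values of $F$, and put
\begin{equation}
B_F(x,y) = [F(x),F(y)].
\end{equation}
This polynomial in $(x,\bar y)$ is determined by $B_F(x,x)$, and by
polarization it is divisible by $\ip{x}{y}$.  Its coefficient matrix has the
same numbers of positive and negative eigenvalues as the form on $E_F$.
Equivalent maps have the same $B_F$ up to $U(n,1)$ and a real factor.  Here is
the converse.

\begin{lemma} \label{lemma:form}
Suppose that $E_F$ and $E_{F'}$ are nondegenerate and $B_F = cB_{F'}$ with $c$
real and nonzero.  Then $F = TF'$ for an isomorphism
$T \colon E_{F'} \to E_F$ that multiplies the form by $c$.
\end{lemma}

\begin{proof}
By nondegeneracy, a relation $\sum c_j F(p_j) = 0$ holds if and only if
$\sum c_j B_F(p_j,y) = 0$ for all $y$, and likewise for $F'$.  Hence
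$F'(x) \mapsto F(x)$ extends to a linear isomorphism.
\end{proof}

If both spans are the whole space $\C^4$, then $T$ is an automorphism of the
target.  In particular, the targets cannot be $Q(3,0)$ for one map and
$Q(2,1)$ for the other.  If both targets are spheres and $c=1$, then $T$
extends to an automorphism by Witt's theorem, after appending zeros.

In degree two, divisibility says that
\begin{equation} \label{eq:A}
B_F(x,y) = \ip{x}{y}\ip{Ax}{y},
\end{equation}
where $A$ is self-adjoint for $\ip{\cdot}{\cdot}$.  An equivalence conjugates
$A$ by an element of $U(n,1)$ and multiplies it by a nonzero real number.

\section{Degree 2 maps of \texorpdfstring{$S^{2n-1}$ to $S^{2N-1}$}{spheres}}
\label{section:spheres}

This section proves Theorem~\ref{thm:deg2} and is not needed for
Theorem~\ref{thm:main}.  Both forms now have exactly one negative square.  For
such a form, an isotropic subspace has dimension at most one, and a vector
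orthogonal to a null vector $v \neq 0$ is positive or a multiple of $v$.

Let $F$ be a reduced quadratic sphere map.  Since it is nonconstant, $E_F$
contains two independent null vectors, hence a negative vector, and so $E_F$
is nondegenerate.  Moreover,
\begin{equation} \label{eq:rank}
\rank A \geq 2 .
\end{equation}
Indeed, \eqref{eq:A} shows that $F$ vanishes on $\ker A$, and a reduced map
cannot vanish on a hyperplane.

\begin{lemma} \label{lemma:nonull}
No eigenvector of $A$ is null.
\end{lemma}

\begin{proof}
Suppose $Av = av$, with $v \neq 0$ and $\ip{v}{v}=0$.  Let $\Lambda = dF(v)$,
so that $\Lambda v = 2F(v)$.  Differentiating \eqref{eq:A} at $v$, first in
one argument and then in the other, gives
\begin{equation} \label{eq:Lambda}
[\Lambda u, F(y)] = \ip{v}{y}\ip{(A+a)u}{y}, \qquad
[\Lambda u,\Lambda u'] = 2(\Re a)\ip{u}{v}\ip{v}{u'} .
\end{equation}
The first identity gives $\ker \Lambda \subset \ker(A+a)$.  If $a=0$, the
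second shows that $\Lambda$ has isotropic image.  Then
$\rank A \leq \rank\Lambda \leq 1$, contrary to \eqref{eq:rank}.

So $a \neq 0$, and therefore $\Lambda v \neq 0$.  The space $\Lambda(v^\perp)$
is isotropic and $\dim v^\perp = n \geq 2$, so $\Lambda y = 0$ for some nonzero
$y \in v^\perp$.  Then $Ay=-ay$.  Also $y \notin \C v$, so $\ip{y}{y}>0$ and
$a$ is real.  Now $F(y)$ and every $\Lambda u$ are orthogonal to the nonzero
null vector $F(v)$.  Thus
\begin{equation*}
0 \leq [F(y),F(y)] = -a\ip{y}{y}^2, \qquad
0 \leq [\Lambda u,\Lambda u] = 2a\abs{\ip{u}{v}}^2 \quad \text{for all } u.
\end{equation*}
These force $a=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deg2}]
By Lemma~\ref{lemma:nonull} we can split off eigenvectors one at a time, each
time passing to the orthogonal complement.  So after a source automorphism
$A = \diag(a_1,\ldots,a_n,b)$ with real entries.  With $j,k \leq n$,
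\begin{equation*}
B_F(x,x) = \sum_j a_j\abs{x_j}^4 + \sum_{j<k}(a_j+a_k)\abs{x_jx_k}^2
- \sum_j (a_j+b)\abs{x_jx_{n+1}}^2 + b\abs{x_{n+1}}^4 .
\end{equation*}
Exactly one coefficient is negative.  If $b>0$, then for every $j$ one of
$a_j$ and $-(a_j+b)$ is negative.  If $b=0$, the same holds whenever
$a_j \neq 0$, which happens at least twice by \eqref{eq:rank}.  Hence $b<0$,
and we scale $F$ so that $b=-1$.  All the other coefficients are nonnegative,
so $t_j = 1-a_j$ lies in $[0,1]$.  Order the $t_j$; then $t_1<1$ by
\eqref{eq:rank}.  Now $B_F$ is the form of the map \eqref{eq:monomial}, and
Lemma~\ref{lemma:form} gives the equivalence.

For \eqref{eq:monomial}, the negative eigenvectors of $A$ have eigenvalue
$-1$.  An equivalence between two such maps therefore multiplies $A$ by $1$,
and so preserves the remaining eigenvalues $1-t_j$.
\end{proof}

\section{Degree 2 maps from \texorpdfstring{$S^3$}{the 3-sphere} to
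hyperquadrics in \texorpdfstring{$\C^3$}{dimension 3}} \label{section:deg2}

From now on $n=2$, and the target is $Q(3,0)$ or $Q(2,1)$.

\begin{lemma} \label{lemma:deg2}
A quadratic map with $E_F = \C^4$ is Q-equivalent to exactly one of the six
quadratic maps in Theorems~\ref{thm:faran} and~\ref{thm:main}.
\end{lemma}

\begin{proof}
Give $\operatorname{Sym}^2\C^3$ the nondegenerate Hermitian form with
$\ip{x^2}{y^2} = \ip{x}{y}^2$, and define $\hat A(uv) = (Au)v+u(Av)$.  By
\eqref{eq:A}, $\ip{\hat A x^2}{y^2} = 2B_F(x,y)$.  Since $B_F$ has rank four,
$\dim\ker\hat A = 2$.

If $A$ is diagonalizable with eigenvalues $\lambda_j$, then $\hat A$ is
diagonalizable with eigenvalues $\lambda_j+\lambda_k$, $j \leq k$.  Exactly two
of these vanish only when the spectrum is $(a,a,-a)$ or $(a,-a,0)$ with
$a \neq 0$.  If $A$ has Jordan blocks of sizes two and one, with eigenvalues
$a$ and $b$, then $\hat A$ has three Jordan blocks, with eigenvalues $2a$,
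$a+b$, $2b$.  It is impossible for exactly two of these to vanish.  If $A$ is a
single block, its eigenvalue must be zero.  As the spectrum is invariant under
conjugation, multiplication by a real number leaves three possibilities.

\emph{The spectrum is $(1,1,-1)$ or $(1,-1,0)$.}  The eigenspaces are mutually
orthogonal, so $A$ is diagonal in an orthonormal basis.  Up to sign, each
spectrum gives two classes.  They are distinguished by the sign of the form on
the eigenline of the simple eigenvalue in the first case, and on $\ker A$ in
the second.

\emph{The spectrum is $(0,i,-i)$.}  The eigenvectors $e_0,e_+,e_-$ can pair
nontrivially only when their eigenvalues are conjugate.  The signature forces
$\ip{e_0}{e_0}>0$, and we scale so that $\ip{e_0}{e_0} = \ip{e_+}{e_-} = 1$.
This gives one class.

\emph{$A^3 = 0 \neq A^2$.}  Take a basis $v,Av,A^2v$.  Its Gram matrix is
$(h_{j+k})_{j,k=0}^2$, where $h_k = \ip{A^kv}{v}$ is real, $h_3=h_4=0$, and
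hence $h_2 \neq 0$.  Adding to $v$ a real multiple of $Av$, and then one of
$A^2v$, we arrange $h_1=h_0=0$.  The signature forces $h_2>0$, and we scale to
$h_2=1$.  This gives one class.

So there are at most six classes of $A$, and they are distinct.  Each listed
quadratic map has four independent homogeneous components, and expanding $B_F$
gives the following table.
\begin{equation*}
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l}
\text{map} & \ip{Ax}{x} & A \\ \hline
(z,zw,w^2) & \abs{w}^2+\abs{t}^2 & \diag(0,1,-1) \\
(z^2,\sqrt{2}\,zw,w^2) & \abs{z}^2+\abs{w}^2+\abs{t}^2 & \diag(1,1,-1) \\
\text{(ii)} & \abs{z}^2-\abs{w}^2+\abs{t}^2 & \diag(1,-1,-1) \\
\text{(iii)} & \abs{w}^2-\abs{z}^2 & \diag(-1,1,0) \\
\text{(iv)} & 4\sqrt{3}\,\Re\bigl((z-t)\bar w\bigr) &
  x \mapsto 2\sqrt{3}\,(w,z-t,w) \\
\text{(v)} & -4\sqrt{2}\,\Im(w\bar t) & x \mapsto -2\sqrt{2}\,i\,(0,t,w)
\end{array}
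\end{equation*}
For the last two rows, pair the first component with the third and the second
with the fourth, and use $\abs{a+b}^2-\abs{a-b}^2 = 4\Re(a\bar b)$.  In row
(iv) we have $A^3=0 \neq A^2$, and in row (v) the spectrum is
$(0,\pm 2\sqrt{2}\,i)$.  Thus each class occurs once, and
Lemma~\ref{lemma:form} finishes the proof.
\end{proof}

\section{Planar maps and their Wronskians} \label{section:planar}

Let $f$ be as in Theorem~\ref{thm:faran} or~\ref{thm:main}.  Extend it
holomorphically to a small ball about a point of its domain.  On the cone
$\Omega \subset \C^3$ over this ball put
$F(z,w,t) = t\bigl(f(z/t,w/t),1\bigr)$.  If the ball is small enough,
polarization gives $[F(x),F(y)]=0$ whenever $x,y \in \Omega$ and
$\ip{x}{y}=0$.  As the domain of $f$ is connected, an equivalence found on
$\Omega$ holds throughout by analytic continuation.

For the covector $\xi = \ip{\cdot}{y}$ define the covector
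$G(\xi) = [\cdot,F(y)]$.  Then $G$ is holomorphic on a cone $\Omega^*$, and it
differs from $F$ only by conjugate-linear isomorphisms of the source and
target.  Writing a dot for the bilinear pairing, we have
\begin{equation} \label{eq:dual}
G(\xi)\cdot F(x) = 0 \qquad \text{whenever} \qquad \xi\cdot x = 0 .
\end{equation}
We regard $\xi$ as a line in $\bP^2$; the line through $x$ and $y$ is
$x \times y$.

Let $D_y$ be the derivative in the direction $y$, and identify
$\bigwedge^3\C^4$ with $(\C^4)^*$ by the determinant.  The \emph{Wronskian} of
$F$ is
\begin{equation}
W(x,y) = F(x)\wedge D_yF(x)\wedge D_y^2F(x), \qquad
x \in \Omega,\ y \in \C^3 .
\end{equation}
It is a homogeneous cubic polynomial in $y$, and by homogeneity of $F$ it is
unchanged when a multiple of $x$ is added to $y$.  Multiplying $F$ by a
function $\alpha$ multiplies $W$ by $\alpha^3$.  By \eqref{eq:dual},
$G(x\times y)$ annihilates $F(x+sy)$ for small $s$, and so
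\begin{equation} \label{eq:parallel}
W(x,y) \in \C\, G(x\times y) \qquad \text{if } x \times y \in \Omega^* .
\end{equation}
The pairs $(x,y)$ to which this applies form a nonempty open set.

\begin{lemma} \label{lemma:degenerate}
If $W \equiv 0$, then either $f$ is Q-equivalent to $(z,w,0)$, or the target
is $Q(2,1)$ and $f$ is Q-equivalent to a map $(1,g,g)$.
\end{lemma}

\begin{proof}
Choose $p \in \Omega$ at which $\Lambda = dF(p)$ has maximal rank.  This rank
is at least two because $f$ is nonconstant, and $\Lambda p = F(p)$.  For
generic $x$ near $p$, the curve $\gamma(s) = F(p+s(x-p))$ has independent
$\gamma(0)$ and $\gamma'(0)$.  Since
$\gamma\wedge\gamma'\wedge\gamma'' \equiv 0$, it satisfies a second-order
linear differential equation near $0$, and so stays in their span.  Therefore
\begin{equation} \label{eq:span}
F(x) \in \operatorname{span}(\Lambda x,\Lambda p).
\end{equation}

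Suppose $\rank\Lambda=3$.  By \eqref{eq:span}, on some open set $F$ is a
scalar function times $\Lambda(x+\psi(x)p)$, where $\psi$ is holomorphic and
homogeneous of degree one.  The Wronskian of the latter map is
$D_y^2\psi(x)\,\Lambda x\wedge\Lambda y\wedge\Lambda p$, so $\psi$ is linear.
Thus $f$ is represented by a linear map, which is injective because $f$ is an
immersion at $p$.  Its form is $c\ip{x}{y}$, and $c \neq 0$ since the target
has no three-dimensional isotropic subspace.  If $c<0$, the target form has
signature $(2,2)$, and an automorphism reverses its sign.  By Witt's theorem
$f$ is equivalent to $(z,w,0)$.

Suppose $\rank\Lambda=2$.  By \eqref{eq:span}, $F$ takes its values in the
two-dimensional space $E = \Lambda(\C^3)$.  For generic $(x,y)$ the vectors
$F(x)$ and $D_yF(x)$ span $E$.  By \eqref{eq:dual}, $G(\xi)$ then annihilates
$E$ for an open set of $\xi$, hence for all $\xi$.  So $E$ is isotropic and
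the target is $Q(2,1)$.  By Witt's theorem, an automorphism takes the
projective line $\bP(E)$ to $\{u_1=u_4,\ u_2=u_3\}$, and its point at infinity
to $(0,1,1,0)$.  It takes $f$ to a map $(1,g,g)$.
\end{proof}

\begin{lemma} \label{lemma:wronskian}
If $W \not\equiv 0$, then $f$ is rational of degree $d=2$ or $d=3$.  For its
reduced representative $F$, and the corresponding $G$ and $W$, we have
$E_F=\C^4$ and
\begin{equation} \label{eq:key}
W(x,y) = \mu(x,y)\,G(x\times y),
\end{equation}
where $\mu$ is a nonzero polynomial of bidegree $(2d-3,\,3-d)$.
\end{lemma}

\begin{proof}
The Wronskian of $G$ is also not identically zero.  Choose a generic incident
pair $x_0 \in \Omega$, $\xi_0 \in \Omega^*$.  Then the Wronskian of $F$ along
the line $\xi_0$ is nonzero at $x_0$, and that of $G$ along the pencil of
lines through $x_0$ is nonzero at $\xi_0$.  So there are lines
$\xi_1,\xi_2,\xi_3$ through $x_0$, as close to $\xi_0$ as we wish, with
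independent $G(\xi_j)$.  On the line $\xi_j$ take a point $p_j$ close to, but
different from, the point $x_0$.  Then $W(p_j,x_0)$ is a nonzero multiple of
$G(\xi_j)$.  For $x$ near $x_0$ the three covectors $W(p_j,x)$ remain
independent, and they annihilate $F(x)$ by \eqref{eq:dual} and
\eqref{eq:parallel}.  Hence $F(x)$ is proportional to
\begin{equation*}
W(p_1,x)\wedge W(p_2,x)\wedge W(p_3,x),
\end{equation*}
which is a polynomial in $x$.  So $f$ is rational.

Now let $F$ be reduced of degree $d$.  So is $G$, and \eqref{eq:dual} holds
everywhere.  Since $G$ has finitely many zeros in the dual plane,
$G(x\times y)$ vanishes only when $x$ and $y$ are dependent or both lie on one
of finitely many lines.  This set has codimension two, so the components of
$G(x \times y)$ have no common factor.  Thus \eqref{eq:parallel} gives
\eqref{eq:key} with a polynomial $\mu$.  The bidegrees of $W$ and
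$G(x\times y)$ are $(3d-3,3)$ and $(d,d)$.  This gives the bidegree of $\mu$
and forces $2 \leq d \leq 3$.  Finally, the values of $F$ on a generic line
$\xi$ span the hyperplane $\ker G(\xi)$, which varies with $\xi$.  Hence
$E_F=\C^4$.
\end{proof}

\section{Degree 3 maps} \label{section:deg3}

When $d=3$, the factor $\mu$ in \eqref{eq:key} is a cubic form in $x$ alone.
The next lemma lets us read off from $\mu$ the restriction of $F$ to a line.

\begin{lemma} \label{lemma:binary}
Let $H$ be a three-dimensional space of polynomials in $s$ of degree at most
three, and let $\omega$ be the Wronskian of a basis of $H$.  Then $\omega$, up
to a scalar, determines $H$.  If $\omega(s_0)=0$, then $(s-s_0)^3 \in H$.  If
the zero is multiple, then also $(s-s_0)^2 \in H$.
\end{lemma}

\begin{proof}
Let $\varphi(h)$ be the determinant of the coefficients of the three basis
elements and $h$, so that $H = \ker\varphi$.  Expanding in powers of $s-s_0$
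is a change of basis of determinant one, and so
\begin{equation*}
\varphi\bigl((s-s_0)^3\bigr) = \tfrac12\,\omega(s_0).
\end{equation*}
The cubes $(s-s_0)^3$ span all cubics, so $\omega$ determines $\varphi$.  The
other claims follow from this formula and its derivative in $s_0$.
\end{proof}

\begin{lemma} \label{lemma:togliatti}
If $d=3$, then in suitable linear coordinates on $\C^3$ the span $I$ of the
components of $F$ has the basis $x_1^3,\ x_2^3,\ x_3^3,\ x_1x_2x_3$.
\end{lemma}

\begin{proof}
Call a line $L$, given by $\xi$, \emph{regular} if $G(\xi)\neq 0$ and
$\mu|_L \not\equiv 0$.  All but finitely many lines are regular.  Parametrize
a regular line by $x+sy$, and expand $F(x+sy)$ in a basis of $\ker G(\xi)$.  By
\eqref{eq:key}, the Wronskian of the three coefficients is a nonzero constant
times $\mu(x+sy)$.  Thus
\begin{equation} \label{eq:restrict}
I|_L \text{ has dimension three and Wronskian } \mu|_L .
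\end{equation}
Also, the elements of $I$ vanishing on $L$ are the multiples of
$G(\xi)\cdot F$.  It follows that
\begin{equation} \label{eq:noconic}
\text{there is no quadratic form $q \neq 0$ with } x_1q,\ x_2q,\ x_3q \in I .
\end{equation}
Otherwise $(\xi\cdot x)q(x) = G_1(\xi)\cdot F(x)$ with $G_1$ linear and
injective.  Then $G$ would be proportional to $G_1$, whereas $G$ is reduced of
degree three.

\emph{Step 1: $\mu$ is a product of linear forms.}  Suppose that the curve
$\mu=0$ has an irreducible component $C$ of degree at least two.  At a generic
point $p \in C$ we have $F(p) \neq 0$, and the tangent line $L$ is regular.
Since $\mu|_L$ has a multiple zero at $p$, Lemma~\ref{lemma:binary} shows that
a two-dimensional subspace of $I|_L$ vanishes doubly at $p$.  That is,
$D_yF(p)$ is proportional to $F(p)$ for $y \in L$.  So the map to $\bP^3$ has
zero derivative along $C$, and is constant on $C$.  Three independent elements
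of $I$ then vanish on $C$.  Hence $C$ is a conic $q=0$, and these elements
span the space of cubic multiples of $q$, contradicting \eqref{eq:noconic}.

\emph{Step 2: the three factors are independent.}  If not, choose coordinates
with $\mu=\mu(x_1,x_2)$.  Let $S^k$ be the space of forms of degree $k$ in
$x_1,x_2$.  On the regular lines $x_3=\ell$, with $\ell \in S^1$, the form
$\mu$ is always the same.  By \eqref{eq:restrict} and
Lemma~\ref{lemma:binary}, $I$ restricts on all of them to one hyperplane
$H = \ker\varphi \subset S^3$.  By continuity,
\begin{equation*}
h(x_1,x_2,\ell) \in H \qquad \text{for all } h \in I,\ \ell \in S^1 .
\end{equation*}
We cannot have $H = mS^2$ with $m \in S^1$, for then $m$ would divide every
$h \in I$.  Write $h = h_3+x_3h_2+x_3^2h_1+x_3^3h_0$ with $h_k \in S^k$.
Scaling $\ell$ shows that $h_3$, $\ell h_2$, $\ell^2h_1$, $\ell^3h_0$ all lie
in $H$.  Powers of linear forms span $S^k$, so $h_0S^3$ and $h_1S^2$ lie in
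$H$.  Thus $h_0=h_1=0$.  The functionals $q \mapsto \varphi(x_1q)$ and
$q \mapsto \varphi(x_2q)$ on $S^2$ are independent, again because
$H \neq mS^2$.  Their common kernel is therefore spanned by a single $q$, and
$h_2 \in \C q$.  So $I \subset H\oplus\C\,x_3q$, with equality because
$\dim I=4$.  As $x_1q,x_2q \in H$, this contradicts \eqref{eq:noconic}.

\emph{Step 3: the triangle determines $I$.}  Take coordinates with
$\mu=x_1x_2x_3$.  On a generic line $x_3=ax_1+bx_2$,
Lemma~\ref{lemma:binary} shows that $I|_L$ contains $x_1^3$, $x_2^3$ and
$(ax_1+bx_2)^3$.  These are independent, so they span $I|_L$.  For every
element of this span, $b$ times the coefficient of $x_1^2x_2$ equals $a$ times
the coefficient of $x_1x_2^2$.  For the restriction of
$\sum c_{jkl}\,x_1^jx_2^kx_3^l \in I$ this reads
\begin{equation*}
b\,c_{210}-a\,c_{120}+b^2c_{201}-a^2c_{021}+ab^2c_{102}-a^2b\,c_{012} = 0 .
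\end{equation*}
As $a$ and $b$ are generic, these six coefficients vanish.  Only the four
monomials in the statement remain, and $\dim I=4$.
\end{proof}

It remains to locate the Hermitian form of the source relative to the
triangle.

\begin{lemma} \label{lemma:deg3}
If $d=3$, then $f$ is Q-equivalent to $(z^3,\sqrt{3}\,zw,w^3)$ when the target
is $Q(3,0)$, and to the map \textup{(vi)} when the target is $Q(2,1)$.
\end{lemma}

\begin{proof}
Use the coordinates of Lemma~\ref{lemma:togliatti}, with basis $e_1,e_2,e_3$
and dual coordinates $\xi_j$.  The polynomial
$P(u) = u_1^3+u_2^3+u_3^3-3u_1u_2u_3$ is divisible by $u_1+u_2+u_3$.  Hence
$P(\xi_1x_1,\xi_2x_2,\xi_3x_3)$ is an element of $I$ vanishing on the line
$\xi$, and it is proportional to $G(\xi)\cdot F(x)$ for generic $\xi$.  Its
coefficients are cubics in $\xi$ with no common factor, so the ratio is a
constant $\kappa \neq 0$.  Thus
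\begin{equation} \label{eq:B3}
B_F(x,y) = \kappa\,
P\bigl(x_1\ip{e_1}{y},\,x_2\ip{e_2}{y},\,x_3\ip{e_3}{y}\bigr).
\end{equation}
Setting $x=e_j$ and conjugating shows that the cubic $y \mapsto \ip{y}{e_j}^3$
belongs to $I$.  No element of $I$ has a term $y_k^2y_l$ with $k \neq l$, so
$\ip{y}{e_j}$ is a multiple of one coordinate.  The Gram matrix of the $e_j$
therefore has one nonzero entry in each row and column.  It is Hermitian of
signature $(2,1)$.  After permuting and rescaling the $e_j$, which does not
affect \eqref{eq:B3}, we get
\begin{equation*}
\ip{x}{x} = \abs{x_1}^2+\abs{x_2}^2-\abs{x_3}^2
\qquad\text{or}\qquad
\ip{x}{x} = \abs{x_1}^2+x_2\bar x_3+x_3\bar x_2 .
\end{equation*}
In the first case put $x=(z,w,t)$.  Then
\begin{equation*}
\kappa^{-1}B_F(x,x) = \abs{z^3}^2+3\abs{zwt}^2+\abs{w^3}^2-\abs{t^3}^2 .
\end{equation*}
In the second put $x_1=w$, $x_2=(z+t)/\sqrt2$, $x_3=(z-t)/\sqrt2$, which
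brings the source form to standard shape.  Since
$(z\pm t)^3 = (z^3+3zt^2)\pm(3z^2t+t^3)$,
\begin{equation*}
4\kappa^{-1}B_F(x,x) = \abs{2w^3}^2+\abs{z^3+3zt^2}^2
-3\abs{w(z^2-t^2)}^2-\abs{3z^2t+t^3}^2 .
\end{equation*}
In both cases $\kappa$ is real.  The right-hand sides are the forms of the two
stated maps, so Lemma~\ref{lemma:form} applies.
\end{proof}

\section{Proof of Theorem \ref{thm:main}} \label{section:proof}

\begin{proof}[Proof of Theorems~\ref{thm:faran} and~\ref{thm:main}]
If $W\equiv 0$, Lemma~\ref{lemma:degenerate} gives the linear embedding or
item (vii).  Otherwise, by Lemma~\ref{lemma:wronskian}, $f$ is rational of
degree two or three and $E_F=\C^4$.  Lemmas~\ref{lemma:deg2}
and~\ref{lemma:deg3} then show that $f$ is equivalent to a listed map.

The dimension of the span of the values of $F$ is invariant under
Q-equivalence.  It is two for a nonconstant map in (vii), three for the linear
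embedding, and four for the other maps.  Among the latter, the degree
separates the cubic map for each target from the quadratic ones, and the
quadratic ones are inequivalent by Lemma~\ref{lemma:deg2}.
\end{proof}

\end{document}
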